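\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Exact}{\mathbf{Exact}}
\DeclareMathOperator{\dimh}{\dim_H}
\DeclareMathOperator{\supp}{supp}

\title{The dimension of the set of $\psi$-badly approximable points with a prescribed error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau>1/d$. Koivusalo, Levesley, Ward and Zhang showed that, for some constant $C<1$, the points of $\R^d$ which are $q^{-\tau}$-well approximable but not $Cq^{-\tau}$-well approximable form a set of Hausdorff dimension $(d+1)/(1+\tau)$. We replace $C$ by $1-q^{-\sigma}$ and find the dimension for all $d$, all $\tau>1/d$ and all $\sigma>0$. It equals
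\[
\min\left\{\frac{d+1}{1+\tau},\ \frac{d+1+(d-1)\sigma}{1+\tau+\sigma}\right\},
\]
unless $d=1$, $\tau\in\N$ and $\sigma\ge\tau(\tau+1)$, when the set is at most countable. We also prove a zero--infinity law for the Hausdorff measure of differences of two sets of well approximable points, and identify the arithmetic obstruction to that law. One ingredient is a Roth-type inequality for the numbers $q^{-\tau}$, $\tau\notin\Z$, valid for a set of integers $q$ of density one.
\end{abstract}

\section{Introduction}

Fix $d\ge1$. We write $|\cdot|$ for the supremum norm on $\R^d$, so that balls are cubes, and $\|\cdot\|$ for the distance to $\Z^d$. For $\phi:\N\to(0,\infty)$ the set of \emph{$\phi$-well approximable points} is
\[
\W_d(\phi):=\left\{x\in[0,1]^d:\ |qx-p|<\phi(q)\ \text{ for infinitely many }(p,q)\in\Z^d\times\N\right\}.
\]
The letter $\psi$ is reserved for non-increasing functions, and $\psi_\tau(q):=q^{-\tau}$. This paper is about the sets
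\[
D_d(\psi,\phi):=\W_d(\psi)\setminus\W_d(\phi),\qquad 0<\phi<\psi,
\]
of Beresnevich, Dickinson and Velani \cite{BDV}. The \emph{$\psi$-badly approximable points} and the points of \emph{exact order $\psi$} are
\[
\Bad_d(\psi):=\bigcup_{0<C<1}D_d(\psi,C\psi),\qquad \Exact_d(\psi):=\bigcap_{0<C<1}D_d(\psi,C\psi).
\]
If $\phi/\psi\to1$ then $D_d(\psi,\phi)\subset\Exact_d(\psi)\subset\Bad_d(\psi)$, and the \emph{gap}
\[
w(q):=\psi(q)-\phi(q)
\]
is an error term in the statement that a point has exact order $\psi$. Changing finitely many values of $\psi$ or $\phi$ has no effect on these sets, so hypotheses are only needed for large $q$.

A \emph{dimension function} is a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(u)\to0$ as $u\to0$. We always assume that $u^{-d}f(u)$ is non-increasing. The Hausdorff $f$-measure of $E\subset\R^d$ is
\[
\cH^f(E):=\lim_{\delta\to0}\ \inf\Big\{\sum_i f(|A_i|):\ E\subset\bigcup_iA_i,\ |A_i|\le\delta\Big\},
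\]
where $|A|$ is the diameter of $A$. For $f(u)=u^s$ we write $\cH^s$, and $\dimh E$ is the infimum of the $s$ with $\cH^s(E)=0$; see \cite{F}. From now on $B\subset[0,1]^d$ is an arbitrary open ball.

Jarn\'ik \cite{J} proved that $\dimh\W_d(\psi_\tau)=(d+1)/(1+\tau)$ for $\tau>1/d$. On the line, Bugeaud \cite{Bu} and Bugeaud and Moreira \cite{BM} showed that $\Exact_1(\psi)$ has the dimension of $\W_1(\psi)$ when $\psi=o(\psi_1)$. Addressing a question of Beresnevich and Velani \cite{BV08}, Koivusalo, Levesley, Ward and Zhang \cite{KLWZ} proved in every dimension that
\begin{equation}\label{klwz}
\dimh\Bad_d(\psi_\tau)\cap B=\dimh D_d(\psi_\tau,C\psi_\tau)\cap B=\frac{d+1}{1+\tau}
\end{equation}
for $\tau>1/d$ and some small $C=C(B,\tau,d)>0$. Bandi and de Saxc\'e \cite{BS} showed that $\dimh\Exact_d(\psi)=\dimh\W_d(\psi)$ whenever $\psi=o(\psi_{1/d})$. Related dimension results are now known for weighted approximation (Bandi and Fregoli \cite{BF}) and for matrices (Schleischitz \cite{S}; He, Li and Wang \cite{HLW}). Tan, Tian, Wang and Wu \cite{TTWW} obtained Hausdorff measure statements in a framework that includes $\Exact_1(\psi)$.

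These theorems do not prescribe an error term. Baker and Ward \cite{BW} took up that problem for $d=1$. They computed the dimension when the gap does not decay too quickly in terms of $\psi$, and they discovered a threshold. In our normalisation, if $\tau\ge2$ is an integer and $\phi(q)=(1-cq^{-\tau(\tau+1)})q^{-\tau}$, then $D_1(\psi_\tau,\phi)$ is uncountable for large $c$ and empty for $c<1$. Our first theorem treats all dimensions, all $\tau>1/d$ and all power error terms. It shows that, for power functions, their threshold is the only one.

\begin{theorem}\label{main}
Let $\tau>1/d$, $\sigma\ge0$ and $c>0$, with $c<1$ if $\sigma=0$. Let $\phi(q)=(1-cq^{-\sigma})q^{-\tau}$ for large $q$, and put
\[
s:=\min\left\{\frac{d+1}{1+\tau},\ \frac{d+1+(d-1)\sigma}{1+\tau+\sigma}\right\}.
\]
\begin{enumerate}[(a)]
\item If $d=1$, $\tau\in\N$ and $cq^{-\sigma}\le q^{-\tau(\tau+1)}$ for all large $q$, then $D_d(\psi_\tau,\phi)$ is at most countable.
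\item In every other case
\[
\dimh D_d(\psi_\tau,\phi)\cap B=s\qquad\text{and}\qquad\cH^s\big(D_d(\psi_\tau,\phi)\cap B\big)=\infty .
\]
\end{enumerate}
\end{theorem}

Behind Theorem~\ref{main} is a zero--infinity law. A point of $D_d(\psi,\phi)$ lies in infinitely many of the \emph{shells}
\[
S(p,q):=\{x\in\R^d:\ \phi(q)\le|qx-p|<\psi(q)\},
\]
which have radius $r_q:=\psi(q)/q$ and thickness $h_q:=w(q)/q$. Up to a constant, the least $f$-cost of covering a shell by cubes of equal size is
\[
m_q:=\min_{h_q\le u\le r_q}f(u)\left(\frac{r_q}{u}\right)^{d-1}.
\]
Say that $\psi$ is \emph{smoothly varying of order $\tau$} if it extends to a positive smooth function on $[1,\infty)$ such that, as $Q\to\infty$, the function $t\mapsto\psi(Qt)/\psi(Q)$ tends to $t^{-\tau}$ uniformly on $[1,2]$, together with each derivative. Examples are $c\,q^{-\tau}(\log 2q)^a$ with $c>0$ and $a\in\R$.

\begin{theorem}\label{law}
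Suppose that $\sum\psi(q)^d<\infty$, that $0<\phi<\psi$ and that the gap $w$ is non-increasing. Assume one of the following.
\begin{enumerate}[(i)]
\item $d\ge2$ and $\sum\psi(q)^{d-1}<\infty$.
\item $\psi\ll\psi_\tau$ and $w\gg\psi_{\tau+\sigma}$, where $\tau\ge1/d$, $\sigma\ge0$ and $\sigma\,(1-(d-1)\tau)<d\tau(1+\tau)$.
\item $\psi$ is smoothly varying of order $\tau\notin\Z$, and $w\gg\psi_A$ for some $A>0$.
\item $\psi=\psi_\tau$, where $\tau$ lies outside a Lebesgue null set that does not depend on $\phi$ or $f$.
\end{enumerate}
Then for every dimension function $f$,
\[
\cH^f\big(D_d(\psi,\phi)\cap B\big)=\begin{cases}0&\text{if }\sum_q q^dm_q<\infty,\\ \infty&\text{if }\sum_q q^dm_q=\infty.\end{cases}
\]
\end{theorem}

The law can fail because a face of a shell may lie very close to a rational hyperplane. To measure this, call $q$ \emph{$\kappa$-resonant} if there are positive integers $l,b$ with
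\begin{equation}\label{res}
\left|\psi(q)-\frac lb\right|+w(q)\le q\,(qb)^{-\kappa}.
\end{equation}
Let $\cN_\kappa$ be the set of $q$ that are not $\kappa$-resonant. The next theorem finds the critical value of $\kappa$. It requires neither regularity of the gap nor a lower bound on it.

\begin{theorem}\label{crit}
Let $\tau>1/d$ with $(d-1)\tau<1$, let $\psi_\tau\ll\phi<\psi\ll\psi_\tau$, and put
\[
K:=\frac{1+\tau}{1-(d-1)\tau}.
\]
\begin{enumerate}[(a)]
\item If $1\le\kappa<K$ and $\sum_{q\in\cN_\kappa}q^dm_q=\infty$, then $\cH^f(D_d(\psi,\phi)\cap B)=\infty$. For $d=1$ the sum is restricted to those $q$ whose Euler totient is at least $q/2$.
\item If $\kappa>K$ and $\sum_{q\in\cN_\kappa}q^dm_q<\infty$, then $\cH^f(D_d(\psi,\phi))=0$. If $\kappa>K$ and $\cN_\kappa$ is finite, then $D_d(\psi,\phi)=\emptyset$.
\end{enumerate}
\end{theorem}

It follows that the bound on $\sigma$ in (ii) cannot be raised, that the lower bound on $w$ in (iii) cannot be dropped, and that the null set in (iv) is needed.

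\begin{corollary}\label{sharp}
Let $\tau>1/d$ with $(d-1)\tau<1$.
\begin{enumerate}[(a)]
\item If $\psi(q)=1/\lceil q^\tau\rceil$ and $\sigma(1-(d-1)\tau)>d\tau(1+\tau)$, then $D_d(\psi,\psi-\psi_{\tau+\sigma})=\emptyset$.
\item For a residual set of such $\tau$ there is a decreasing $\phi<\psi_\tau$ with $\W_d(\phi)=\W_d(\psi_\tau)$.
\end{enumerate}
\end{corollary}

\begin{remark}
With $\sigma=0$, Theorem~\ref{main} gives \eqref{klwz} for every $C\in(0,1)$. Letting $\sigma\to0$ gives the theorem of \cite{BS} for $\psi_\tau$. For $d=1$ our results overlap with \cite{BW} up to the threshold, and the obstruction behind Theorem~\ref{crit}(b) is a higher dimensional form of theirs. As far as we know, Theorem~\ref{main} is new for $d\ge2$ and every $\sigma>0$, and for $d=1$, $\tau\notin\Z$ and $\sigma$ beyond the threshold. It also places the critical constant at exactly $c=1$. The dimension of $\limsup$ sets of shells, with no avoidance condition, was studied by Hussain and Ward \cite{HW}.
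\end{remark}

\begin{remark}
Shrinking the gap shrinks $D_d(\psi,\phi)$, and $m_q=r_q^t$ when $f(u)=u^t$ with $t\le d-1$. So case (i) has the following consequence. If $d\ge2$ and $\tau\ge2/(d-1)$, then
\[
\dimh D_d(\psi_\tau,\phi)\cap B=\frac{d+1}{1+\tau}\qquad\text{for \emph{every} function }0<\phi<\psi_\tau .
\]
\end{remark}

\begin{remark}
We do not treat functions with $\sum\psi(q)^d=\infty$. Theorem~\ref{crit} also leaves open the borderline $\kappa=K$, where Theorem~\ref{main} shows that the answer can depend on constants.
\end{remark}

Section~\ref{outline} describes the method. In \S\ref{step1} we estimate how much of a shell is covered by balls around other rationals, and in \S\ref{step2} we count resonant denominators. The Cantor set is built in \S\ref{step3}, where the proofs are completed.

\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

The upper bounds come from covering the shells. For the lower bounds we need many points that lie in infinitely many shells and avoid the \emph{dangerous balls} $B(p'/q',r_{q'})$ around the other rationals. There are three steps.

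{\bf Step 1:} We show that if $q$ is not resonant, then for most $p$ the dangerous balls with large denominators cover at most half of the mass of $S(p,q)$. The estimate is uniform in the thickness of the shell. Averaging over numerators to control dangerous balls is also the basis of \cite{HLW}. Here we average along the faces of the shell as well, which leaves a problem about rational approximation to the single number $\psi(q)$.

{\bf Step 2:} We show that resonant denominators have density zero. For $\psi_\tau$ with $\tau\notin\Z$ this means bounding $|q^{-\tau}-l/b|$ from below, for most $q$, with $b$ as large as any fixed power of $q$. We use an auxiliary polynomial in the manner of Thue. The enlargement of intervals that follows is modelled on the non-divergence argument of Kleinbock and Margulis \cite{KM}, and on the treatment of major arcs in counting points close to curves \cite{H}.

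{\bf Step 3:} We build a Cantor set and a mass distribution from the uncovered parts of the shells. As in the Mass Transference Principle \cite{BV06}, each shell receives its mass from a larger concentric ball. In our setting that ball has volume proportional to $m_q$.

Implied constants may depend on $d$, $\psi$, $\phi$ and on fixed exponents and constants. They never depend on $p$, $q$, $Q$ or the stage of the construction.

\section{Step 1: Shells and dangerous balls}\label{step1}

Call $(p,q)$ \emph{primitive} if $\gcd(p_1,\dots,p_d,q)=1$. The number of primitive $p$ modulo $q$ is $J_d(q)=q^d\prod_{\ell\mid q}(1-\ell^{-d})$, the product being over primes. For $d\ge2$ we have $J_d(q)\ge q^d/\zeta(2)>q^d/2$.

Fix open intervals
\begin{equation}\label{Iq}
I_q\subset\big(\max\{\phi(q),\psi(q)/2\},\,\psi(q)\big)\qquad\text{with}\qquad|I_q|\gg w(q).
\end{equation}
Except in one case at the end of the paper, we take $I_q=(\psi(q)-w(q)/2,\psi(q))$. Choose $t$ uniformly from $I_q$, and then $\theta$ uniformly from the boundary of $[-t,t]^d$. For $d=1$ this means $\theta=\pm t$ with equal probability. Let $\nu_{p,q}$ be the distribution of $(p+\theta)/q$. It is a probability measure on $S(p,q)$ with bounded density.

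\begin{lemma}\label{shell}
The shell $S(p,q)$ has a cover by cubes $A_i$ of diameter at most $r_q$ with $\sum f(|A_i|)\ll m_q$. Moreover $m_q\,\nu_{p,q}(A)\ll f(|A|)$ for every cube $A$.
\end{lemma}

\begin{proof}
For $h_q\le u\le r_q$ the shell is covered by $O((r_q/u)^{d-1})$ cubes of diameter $u$. This gives the first claim. Now let $u=|A|$. Considering each of the $2d$ faces separately,
\[
\nu_{p,q}(A)\ll\min\{1,u/r_q\}^{d-1}\min\{1,u/h_q\}.
\]
For $u\ge r_q$ use $m_q\le f(r_q)\le f(u)$. For $h_q\le u\le r_q$ use the definition of $m_q$. For $u<h_q$ use $m_q\le f(h_q)(r_q/h_q)^{d-1}$ and $f(h_q)(u/h_q)^d\le f(u)$.
\end{proof}

For primitive $(p,q)$ and $Q\ge1$ put
\[
\Omega_Q(p,q):=\bigcup_{q'>Q}\ \bigcup_{p':\,p'/q'\ne p/q}B\!\left(\frac{p'}{q'},r_{q'}\right).
\]
Let $\beta(q,Q)$ be the average of $\nu_{p,q}(\Omega_Q(p,q))$ over primitive $p$ modulo $q$. Call $\kappa\ge1$ \emph{subcritical} if there is $\tau>0$ with
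\begin{equation}\label{subcrit}
\psi\ll\psi_\tau\qquad\text{and}\qquad\kappa\,(1-(d-1)\tau)<1+\tau .
\end{equation}

\begin{lemma}\label{key}
Suppose that $\sum\psi(n)^d<\infty$, and write $T(y):=\sum_{n>y}\psi(n)^d$. Let $J_d(q)\ge q^d/2$.
\begin{enumerate}[(a)]
\item If $d\ge2$ then $\beta(q,Q)\ll T(Q)+\sum_{n>Q}\psi(n)^{d-1}$.
\item If $\kappa$ is subcritical, there is $\gamma>0$, independent of $q$, such that for $q\in\cN_\kappa$
\[
\beta(q,Q)\ll T(Q)+T\!\left(\frac1{8\psi(q)}\right)\sum_{g\mid q}\frac1g+q^{-\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\psi(q)$ and $w=w(q)$. Given $(p',q')$, write
\begin{equation}\label{coords}
g=\gcd(q,q'),\quad q=ge,\quad q'=gb,\quad l=ep'-bp,\qquad\text{so that}\qquad\frac{p'}{q'}=\frac{p+l/b}{q}.
\end{equation}
Then $p'/q'\neq p/q$ if and only if $l\ne0$. The point $(p+\theta)/q$ lies in $B(p'/q',r_{q'})$ if and only if $|b\theta-l|<e\psi(q')$. Since $\gcd(b,e)=1$, the pair $(q',l)$ determines $p$ modulo $e$, and so arises from $g^d$ classes $p$ modulo $q$. Hence
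\begin{equation}\label{first}
\beta(q,Q)\le2\sum_{q'>Q}e^{-d}\ \E\,\#\big\{l\in\Z^d\setminus\{0\}:\ |b\theta-l|<e\psi(q')\big\}.
\end{equation}
A term with $e\psi(q')\ge1/2$ is at most $4^d\psi(q')^d$. These terms contribute $O(T(Q))$.

Consider a term with $e\psi(q')<1/2$. By symmetry we may take $\theta=(t,\theta_2,\dots,\theta_d)$, where, given $t$, the $\theta_i$ are independent and uniform in $[-t,t]$. At most one $l$ is counted. If one is, then $bt>1/2$ because $l\neq0$, and therefore $l_1\ge1$. When $bt>1/2$, each $b\theta_i$ with $i\ge2$ is uniform in an interval of length greater than $1$. It is then within $e\psi(q')$ of an integer with probability $O(e\psi(q'))$. So the term vanishes unless $b>1/(2\rho)$, and it is
\begin{equation}\label{term}
\ll e^{-1}\psi(gb)^{d-1}\ \mathbb P\big(|bt-l_1|<e\psi(gb)\text{ for some }l_1\in\N\big).
\end{equation}
Bounding the probability by $1$ proves (a).

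For (b), fix $g\mid q$ and a power of two $L\geq1$ with $L>1/(4\rho)$. We sum \eqref{term} over $L\le b<2L$. Put
\[
Y=gL,\qquad\delta=e\psi(Y),\qquad\delta'=\delta+2Lw .
\]
For given $(b,l_1)$, the probability that $|bt-l_1|<\delta$ is $\ll\min\{1,\delta/(Lw)\}\ll\delta/\delta'$. It is zero unless $(b,l_1)$ lies in the parallelogram
\[
P=\{(y_1,y_2)\in\R^2:\ |y_1|\le2L,\ |\rho y_1-y_2|\le\delta'\}.
\]
If $P$ contains two linearly independent integer points, then its number of integer points is at most a constant times its area, and so is $O(L\delta')$. In this case the probabilities add up to $O(L\delta)$.

Otherwise the relevant pairs $(b,l_1)$, if there are any, are multiples of one primitive pair $(b_0,l_0)$ of positive integers. There are at most $2L/b_0$ of them, and $|\rho-l_0/b_0|\le\delta'/L$. As $q\in\cN_\kappa$,
\begin{equation}\label{usenonres}
q\,(qb_0)^{-\kappa}<\left|\rho-\frac{l_0}{b_0}\right|+w\le\frac{2\delta'}{L}.
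\end{equation}
Thus $1/b_0\ll q\,(\delta'/(qL))^{1/\kappa}$. Since $\delta/\delta'\le(\delta/\delta')^{1/\kappa}$, the probabilities add up to
\[
\ll qL\left(\frac{\delta}{qL}\right)^{1/\kappa}=eY\left(\frac{\psi(Y)}Y\right)^{1/\kappa}.
\]
In both cases the sum of \eqref{term} over $L\le b<2L$ is
\[
\ll g^{-1}Y\psi(Y)^d+Y\psi(Y)^{d-1}\left(\frac{\psi(Y)}{Y}\right)^{1/\kappa}\ll g^{-1}Y\psi(Y)^d+Y^{-\gamma_0},
\]
where $\gamma_0=(1+\tau)/\kappa-(1-(d-1)\tau)>0$ by \eqref{subcrit}. Since $\psi$ is non-increasing, summing over $L$ gives $O\big(g^{-1}T(1/(8\rho))+\rho^{\gamma_0}\big)$. Finally we sum over $g\mid q$, using $\rho\ll q^{-\tau}$ and the fact that $q$ has $q^{o(1)}$ divisors.
\end{proof}

Above the critical exponent, resonant shells are covered completely.

\begin{lemma}\label{swallow}
In the setting of Theorem~\ref{crit}, let $\kappa>K$. If $x\in[0,1]^d$ lies in infinitely many shells $S(p,q)$ with $q\notin\cN_\kappa$, then $x\in\W_d(\phi)$.
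\end{lemma}

\begin{proof}
Put $\alpha=1-(d-1)\tau\in(0,1]$ and choose $a$ with $1/\alpha<a<\kappa/(1+\tau)$. Let $x\in S(p,q)$, let $l,b$ satisfy \eqref{res}, and put $M=qb$ and $Y=M^a$. Some coordinate of $x$, say $x_1$, equals $(p_1\pm t)/q$ with $\phi(q)\le t<\psi(q)$. By \eqref{res}, $x_1$ is within $M^{-\kappa}$ of a fraction with denominator $M$.

If $d=1$ take $j=1$. If $d\ge2$, Dirichlet's theorem gives $1\le j\le Y/M$ with $\|jMx_i\|\ll(M/Y)^{1/(d-1)}$ for $2\le i\le d$. As $q\to\infty$ this bound is $o(Y^{-\tau})$, because $M=o(Y^\alpha)$. Also $\|jMx_1\|\le YM^{-\kappa}=o(Y^{-\tau})$. Since $q\le jM\le Y$ and $\phi\gg\psi_\tau$, we get $\|jMx\|<\phi(jM)$ once $q$ is large.
\end{proof}

\section{Step 2: Resonant denominators are rare}\label{step2}

The main result of this section is the following. It is plainly false for $\psi_\tau$ with $\tau\in\N$.

\begin{proposition}\label{roth}
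Let $\psi$ be smoothly varying of order $\tau>0$, $\tau\notin\Z$, and let $A>0$ and $0<\varepsilon\le1$. There is $\eta>0$ such that only $O(Q^{1-\eta})$ integers $q\in[Q,2Q]$ satisfy
\[
\left|\psi(q)-\frac lb\right|\le\frac1{q^{\varepsilon}b^2}\qquad\text{for some }l,b\in\N\text{ with }b\le q^A .
\]
\end{proposition}

The hypothesis $\tau\notin\Z$ enters through the next lemma.

\begin{lemma}\label{remez}
Let $\psi$ be as in Proposition~\ref{roth}, let $n\in\N$ and put $N=2n+2$. There is $t_0\in(0,1)$ such that the following holds for large $Q$. Let $U,V$ be real polynomials of degree at most $n$, not both zero, let $G=U\psi-V$, and let $I\subset[Q,2Q]$ be an interval with $0<|I|\le t_0Q$. Then:
\begin{enumerate}[(a)]
\item $\sup_I|G|\gg(|I|/Q)^{N-1}\sup_{[Q,2Q]}|V|$;
\item for $0<z<1$, the number of integers $x\in I$ with $|G(x)|\le z\sup_I|G|$ is $O(1+z^{1/N}|I|)$.
\end{enumerate}
The implied constants depend only on $\psi$ and $n$.
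\end{lemma}

\begin{proof}
The function $\widetilde G(t)=G(Qt)$ on $[1,2]$ is a linear combination of the $N$ functions $t^i$ and $t^i\psi(Qt)/\psi(Q)$, $0\le i\le n$. Normalise so that the largest coefficient has absolute value $1$. Then $\sup_{[Q,2Q]}|V|\ll1$.

As $Q\to\infty$ these $N$ functions converge, with all derivatives, to $t^i$ and $t^{i-\tau}$. The exponents are distinct because $\tau\notin\Z$. The Wronskian of the limit functions is therefore a non-zero Vandermonde determinant times a power of $t$. Hence, for large $Q$ and all $t\in[1,2]$,
\[
\max_{0\le j<N}|\widetilde G^{(j)}(t)|\gg1\qquad\text{and}\qquad|\widetilde G^{(N)}(t)|\ll1 .
\]
Put $u=|I|/Q$. Taylor's formula and the equivalence of norms on polynomials of degree less than $N$ give $\sup_I|G|\ge c_1u^{N-1}-c_2u^N$ with constants $c_1,c_2>0$. For small $t_0$ this is $\gg u^{N-1}$, which proves (a).

Suppose that $N$ points of $I$, at mutual distances at least $v|I|$, satisfy $|G|\le z\sup_I|G|$. Lagrange interpolation with remainder gives
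\[
\sup_I|G|\ll v^{-(N-1)}z\sup_I|G|+u^N .
\]
Since $u^N\ll t_0\sup_I|G|$, the last term can be absorbed if $t_0$ is small. So $v\ll z^{1/N}$. The subset of $I$ where $|G|\le z\sup_I|G|$ is thus covered by $N-1$ intervals of length $O(z^{1/N}|I|)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{roth}]
We may assume that $Q$ is a large integer. At the cost of a factor $O(\log Q)$, restrict $b$ to a range $L/2<b\le L$ with $1\le L\ll Q^A$. Put $\Delta=Q^{\varepsilon/8}$ and $X=L\Delta^4$, so that $\Delta^4\le X\ll Q^{A+1}$. For $x\in[Q,2Q]$ define a norm on $\R^2$ by
\[
N_x(b,l):=\max\{|b|/X,\ X|b\psi(x)-l|\}.
\]
It satisfies
\begin{equation}\label{det}
|bl'-b'l|\le2N_x(b,l)N_x(b',l').
\end{equation}
Call an integer $q\in[Q,2Q]$ \emph{exceptional} if $N_q(b,l)\le2\Delta^{-4}$ for some primitive $(b,l)\in\Z^2$ with $l\ne0$. Every $q$ that we have to count is exceptional.

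Fix integers $k\ge4(A+1)$ and $n\ge8k(A+1)/\varepsilon$, and put $H=\lfloor\Delta^{1/n}\rfloor$. Let $W=[q_0,q_0+H]\subset[Q,2Q]$ with $q_0\in\N$. We shall find an interval $I$ with $W\subset I\subset[Q,2Q]$ which contains $O(|I|Q^{-\eta'})$ exceptional integers, where $\eta'>0$ is fixed. This suffices, because the intervals $I$ cover $[Q,2Q]$, and a minimal subcover has total length at most $2Q$.

\emph{The auxiliary polynomials.} Let $P$ be the Taylor polynomial of $\psi$ at $q_0$ of degree $k$. On $W$ we have $|\psi-P|\ll(H/Q)^{k+1}\ll X^{-2}$. Expand all polynomials in powers of $x-q_0$. By Minkowski's linear forms theorem there are $U,V\in\Z[x]$, not both zero, with $\deg U\le n-k$ and $\deg V\le n$, such that
\begin{itemize}
\item the $n-k+1$ coefficients of $U$ have absolute value at most $X^{1+k/n}$;
\item the $n+1$ coefficients of $UP-V$ have absolute value at most $X^{-1+k/n}$.
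\end{itemize}
Indeed, this system of linear forms has determinant $\pm1$, and the product of the bounds is $X^{-k+k(2n-k+2)/n}\ge1$. For $x\in W$ it follows that
\[
N_x(U(x),V(x))\ll X^{k/n}H^n\ll\Delta^2 .
\]
Divide $U$ and $V$ by their greatest common divisor in $\Z[x]$, keeping the same names. This does not increase $N_x(U(x),V(x))$ at an integer $x$ which is not a root of the divisor. So the function
\[
\Phi(x):=N_x(U(x),V(x))
\]
is $O(\Delta^2)$ at all but at most $n$ integers of $W$. A factor in $\Z[x]$ of a non-zero polynomial of degree at most $n$ has height at most $O_n(1)$ times the height of that polynomial (Gelfond's inequality, see \cite[\S1.6]{BG}). Hence the coefficients of $U$ and $V$ are $Q^{O(1)}$. As $U$ and $V$ are coprime, the ideal they generate contains a non-zero integer $R$ with $|R|\le Q^{O(1)}$. One can take their resultant, or one of $U,V$ if it is a non-zero constant.

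\emph{The interval.} If $V=0$ or $\sup_W\Phi\ge1$, put $I=W$. Otherwise enlarge $W$ continuously inside $[Q,2Q]$ to an interval $I$ with $\sup_I\Phi=1$. This happens before the length reaches $t_0Q$. For if $\Phi\le1$ on an interval of that length, Lemma~\ref{remez}(a) gives $\sup_{[Q,2Q]}|V|\ll1/X$, which is impossible for a non-zero integer polynomial of degree at most $n$. In all cases $\Phi\ll\Delta^2$ at all but at most $n$ integers of $I$, and either $V=0$ or $\sup_I\Phi\ge1$.

\emph{The count.} Let $q\in I$ be exceptional, with associated pair $(b,l)$, and not one of those $n$ integers. By \eqref{det}, the integer $bV(q)-lU(q)$ is $O(\Delta^{-2})$, so it is zero. Hence
\[
(U(q),V(q))=g\,(b,l)
\]
for an integer $g$. It divides $R$, and in particular is not zero. Since $l\neq0$, no such $q$ exists if $V=0$. So we may assume that $\sup_I\Phi\ge1$.

If $|g|\le\Delta$, then $\Phi(q)\le2\Delta^{-3}\sup_I\Phi$. Apply Lemma~\ref{remez}(b) to whichever of $U/X$ and $X(U\psi-V)$ has the larger supremum norm on $I$. The number of such $q$ is $O(1+|I|\Delta^{-1/N})$.

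Now fix a divisor $g$ of $R$ with $|g|>\Delta$. Suppose that $g$ divides $U(x_i)$ and $V(x_i)$ for integers $x_0<\dots<x_n$. By Cramer's rule, $g$ divides the product of $\prod_{i<j}(x_j-x_i)$ with each coefficient of $U$ and of $V$. These coefficients have no common factor, so $g$ divides $\prod_{i<j}(x_j-x_i)$. Therefore $x_n-x_0\ge\Delta^{1/n^2}$, and this value of $g$ occurs for $O(1+|I|\Delta^{-1/n^2})$ integers $q\in I$.

Since $R$ has $Q^{o(1)}$ divisors and $|I|\ge H\gg\Delta^{1/n}$, the total is $O(|I|Q^{-\eta'})$ for some fixed $\eta'>0$.
\end{proof}

\begin{lemma}\label{density}
In each of the cases (ii), (iii) and (iv) of Theorem~\ref{law}, there is a subcritical $\kappa$ for which $\cN_\kappa$ has density one.
\end{lemma}

\begin{proof}
(ii) The hypothesis on $\sigma$ is equivalent to $(1+\tau+\sigma)(1-(d-1)\tau)<(1+\tau)^2$. So there is a subcritical $\kappa>(1+\tau+\sigma)/(1+\tau)$. Suppose that \eqref{res} holds for a large $q$. As $\kappa>1$, its right hand side is at most $1/(2b)$. Hence $\psi(q)\ge1/(2b)$, and $b\gg q^\tau$. Then $w(q)\ll q^{1-\kappa(1+\tau)}=o(q^{-\tau-\sigma})$, a contradiction. So $\cN_\kappa$ contains all large $q$.

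(iii) We have $\psi(q)=q^{-\tau+o(1)}$. The convergence of $\sum\psi(q)^d$ gives $\tau\ge1/d$, and $\tau\neq1$, so $(2d-1)\tau>1$. This inequality is the same as $2(1-(d-1)\tau)<1+\tau$, and it persists when $\tau$ is decreased slightly. Hence $\kappa=2$ is subcritical. If a large $q$ is $2$-resonant, then $|\psi(q)-l/b|\le1/(qb^2)$ and $w(q)\le1/(qb^2)$. The second inequality gives $b\le q^A$. Now apply Proposition~\ref{roth} with $\varepsilon=1$.

(iv) For every $\tau>1/d$ we have $(2d-1)\tau>1$, so some rational $\kappa>2$ is subcritical. Fix a rational $\kappa>2$. For $q\ge2$ let $Z_q$ be the set of $t>0$ with $|t-l/b|\le q^{-1}b^{-\kappa}$ for some $l,b\in\N$. If $q$ is $\kappa$-resonant, for whatever $\phi$, then $q^{-\tau}\in Z_q$. For $t\in[u,2u]$ and given $b$, only values $l\le4bu$ can occur. So $Z_q\cap[u,2u]$ has measure $\ll uq^{-1}\sum_bb^{1-\kappa}\ll u/q$. By the change of variable $t=q^{-\tau}$, the $\tau$ in a fixed bounded interval with $q^{-\tau}\in Z_q$ form a set of measure $O(1/q)$. For almost every $\tau$, the sum of $1/q$ over the $q$ with $q^{-\tau}\in Z_q$ therefore converges. Such a set of $q$ has density zero.
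\end{proof}

\section{Step 3: Construction of a Cantor subset of $D_d(\psi,\phi)$}\label{step3}

Call an infinite set $\cA\subset\N$ \emph{admissible} if $J_d(q)\ge q^d/2$ for all $q\in\cA$ and
\[
\lim_{Q\to\infty}\ \limsup_{q\to\infty,\ q\in\cA}\beta(q,Q)=0 .
\]

\begin{proposition}\label{cantor}
Suppose that $\sum\psi(q)^d<\infty$, that $\cA$ is admissible and that $\sum_{q\in\cA}q^dm_q=\infty$. Then $\cH^f(D_d(\psi,\phi)\cap B)=\infty$.
\end{proposition}

We assume these hypotheses in the next two subsections. Since $m_q\le f(r_q)$ and $\sum q^dr_q^d<\infty$, they imply that
\begin{equation}\label{big}
u^{-d}f(u)\to\infty\qquad\text{as }u\to0 .
\end{equation}

\subsection{A covering lemma}

Call a primitive pair $(p,q)$ \emph{$Q$-good} if $\nu_{p,q}(\Omega_Q(p,q))\le1/2$. For $\eta>0$ put
\[
R_q:=(\eta m_q)^{1/d}\qquad\text{and}\qquad\cA_\eta:=\{q\in\cA:\ R_q\ge2r_q\}.
\]
Note that $R_q\to0$. We write $\lambda_d$ for Lebesgue measure.

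\begin{lemma}\label{cover}
For every $\delta>0$ there is $Q_*(\delta)$ with the following property. If $Q\ge Q_*(\delta)$ and $\eta>0$, then every $x\in[0,1]^d$ outside a set of measure at most $\delta$ lies in $B(p/q,R_q)$ for infinitely many $Q$-good pairs $(p,q)$ with $q\in\cA_\eta$.
\end{lemma}

\begin{proof}
Choose $Q_*(\delta)$ so that $\limsup_{q\in\cA}\beta(q,Q)\le\delta/2$ for $Q\ge Q_*(\delta)$. For $q\in\cA\setminus\cA_\eta$ we have $(qR_q)^d<2^d\psi(q)^d$, so $\sum_{q\in\cA_\eta}(qR_q)^d=\infty$. Below, sums run over $q\in\cA_\eta$ with $q\le n$, and integrals are over $[0,1]^d$. Let $X_n(x)$ be the number of primitive pairs $(p,q)$, with $q$ in this range, for which $x\in B(p/q,R_q)$. This function is $\Z^d$-periodic, and
\[
M_n:=\int X_n=\sum J_d(q)(2R_q)^d\asymp\sum(qR_q)^d\to\infty .
\]

We first recall the classical overlap estimate; compare \cite{G}. Fix $q,q'$ and use the notation \eqref{coords}. If $B(p/q,R_q)$ and $B(p'/q',R_{q'})$ meet and have different centres, then $0<|l|<2qb\max\{R_q,R_{q'}\}$. There are at most $(6qb\max\{R_q,R_{q'}\})^d$ such $l$, and each arises from $g^d$ classes $p$ modulo $q$. Each intersection has measure at most $(2\min\{R_q,R_{q'}\})^d$. The total is at most $12^d(qR_q)^d(q'R_{q'})^d$. Distinct primitive pairs have different centres, so for large $n$
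\[
\int X_n^2\le M_n+12^d\Big(\sum(qR_q)^d\Big)^2\ll M_n^2 .
\]

Fix $k\in\Z^d\setminus\{0\}$. By M\"obius inversion, the sum of $\exp(2\pi i\,k\cdot p/q)$ over primitive $p$ modulo $q$ has absolute value at most $\sum_{g\mid k}g^d$, which is independent of $q$. So the $k$th Fourier coefficient of $X_n$ is $O_k(\sum R_q^d)=o(M_n)$. Together with the $L^2$ bound, this shows that $X_n/M_n\to1$ weakly in $L^2$.

Write $X_n=X_n'+X_n''$, where $X_n'$ counts the $Q$-good pairs. For each $q$, the proportion of primitive $p$ for which $(p,q)$ is not $Q$-good is at most $2\beta(q,Q)$. Hence $\limsup_n\int X_n''/M_n\le\delta$. For $j\in\N$ let $Z_j=\{x\in[0,1]^d:\sup_nX'_n(x)\le j\}$. Then
\[
\lambda_d(Z_j)=\lim_{n\to\infty}\int_{Z_j}\frac{X_n}{M_n}\le\limsup_{n\to\infty}\frac{j+\int X_n''}{M_n}\le\delta .
\]
The sets $Z_j$ increase to the exceptional set of the lemma.
\end{proof}

\subsection{The Cantor set and its mass distribution}

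\begin{proof}[Proof of Proposition~\ref{cantor}]
Fix $\varepsilon>0$. Let $\mu_1$ be a probability measure with a continuous density $F_1$ compactly supported in $B$. By \eqref{big} there is $u_0>0$ such that $[\mu_1]\le\varepsilon$, where
\[
[\mu]:=\sup\left\{\frac{\mu(A)}{f(|A|)}:\ A\text{ a cube},\ 0<|A|\le u_0\right\}.
\]
We construct measures $\mu_k$ with continuous compactly supported densities $F_k$, and integers $Q_1<Q_2<\cdots$, such that for all $k\ge1$:
\begin{enumerate}[(1)]
\item $Q_k\ge Q_*\big(2^{-k-2}/\sup F_k\big)$;
\item $\mu_k(\R^d)-2^{-k-1}\le\mu_{k+1}(\R^d)\le1$ and $[\mu_{k+1}]\le[\mu_k]+2^{-k}\varepsilon$;
\item $\supp F_{k+1}\subset O_k$, where $O_k$ is the open set of those $x$ for which $F_k(x)>0$, $\|qx\|>\phi(q)$ for all $q\in(Q_k,Q_{k+1}]$, and $\|qx\|<\psi(q)$ for some $q\in(Q_k,Q_{k+1}]$.
\end{enumerate}
Choose $Q_1$ to satisfy (1), and suppose that $F_k$ and $Q_k$ have been constructed. Let $\eta>0$ and $\bar R>0$ be small numbers, to be specified below.

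\emph{Covering.} By (1), Lemma~\ref{cover} and Vitali's covering theorem, there are finitely many disjoint balls $B_i=B(p_i/q_i,R_{q_i})\subset\{F_k>0\}$ with
\[
\sum_i\mu_k(B_i)\ge\mu_k(\R^d)-2^{-k-1},
\]
such that each $(p_i,q_i)$ is $Q_k$-good, $q_i>Q_k$ and $2r_{q_i}\le R_{q_i}\le\bar R$.

\emph{Moving the mass.} Write $\nu_i=\nu_{p_i,q_i}$. Choose compact sets
\[
E_i\subset\{x:\ |q_ix-p_i|\in I_{q_i}\}\setminus\Omega_{Q_k}(p_i,q_i)\qquad\text{with}\qquad\nu_i(E_i)\ge1/3,
\]
and define
\[
\mu':=\sum_i\frac{\mu_k(B_i)}{\nu_i(E_i)}\,\nu_i|_{E_i}.
\]
Let $A$ be a cube with $|A|=u\le u_0$. If $E_i$ meets $A$ and $R_{q_i}>2u$, then $A\subset B_i$. This happens for at most one $i$. By Lemma~\ref{shell}, the contribution of that $i$ to $\mu'(A)$ is
\[
\ll(\sup F_k)\,\eta\,m_{q_i}\nu_i(A)\ll(\sup F_k)\,\eta f(u).
\]
For every other $i$ such that $E_i$ meets $A$, the ball $B_i$ lies within distance $2\min\{2u,\bar R\}$ of $A$. As the balls are disjoint, these $i$ contribute at most
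\[
\mu_k(A)+O\big((\sup F_k)\,u^{d-1}\min\{u,\bar R\}\big).
\]
By \eqref{big}, $\sup_{u\le u_0}u^{d-1}\min\{u,\bar R\}/f(u)\to0$ as $\bar R\to0$. So we can choose $\eta$ and $\bar R$ so small that $[\mu']\le[\mu_k]+2^{-k}\varepsilon$.

\emph{Smoothing.} The measure $\mu'$ has a density bounded by some number $D$. Choose $Q_{k+1}\ge\max_iq_i$ with $Q_{k+1}\ge Q_*(2^{-k-3}/D)$. We claim that $E_i\subset O_k$. Let $x\in E_i$. Then $F_k(x)>0$, and $\phi(q_i)<|q_ix-p_i|<\psi(q_i)$ by \eqref{Iq}. Let $(p',q')\ne(p_i,q_i)$ with $q'>Q_k$. If $p'/q'\ne p_i/q_i$, then $|q'x-p'|\ge\psi(q')>\phi(q')$ by the choice of $E_i$. Otherwise $(p',q')=j(p_i,q_i)$ with $j\ge2$, and \eqref{Iq} gives
\[
|q'x-p'|>\psi(q_i)\ge\psi(q')>\phi(q').
\]
This proves the claim.

Let $\mu_{k+1}$ be the convolution of $\mu'$ with a continuous probability density whose support is so close to the origin that (3) holds. Convolution preserves the total mass, and increases neither $[\,\cdot\,]$ nor the bound $D$. We may take $Q_*$ to be non-increasing, so (1) holds for $k+1$ and (2) holds for $k$. This completes the induction.

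The compact sets $\supp F_k$ are nested, and by (3) their intersection $\mathcal D$ is contained in $D_d(\psi,\phi)\cap B$. Let $\mu$ be a weak limit point of $(\mu_k)$. It is supported on $\mathcal D$ and has mass at least $1/2$. It satisfies $\mu(A)\le2\varepsilon f(|A|)$ for open cubes with $|A|\le u_0$. By the continuity of $f$, the same bound holds for all Borel sets of diameter less than $u_0$. The mass distribution principle gives $\cH^f(\mathcal D)\ge1/(4\varepsilon)$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{law}]
Every point of $D_d(\psi,\phi)$ lies in infinitely many shells, and $O(q^d)$ shells with denominator $q$ meet $[0,1]^d$. So Lemma~\ref{shell} gives the convergence case.

Suppose that the series diverges. The function $J_1(q)/q$ is at most $1$ and has mean value $6/\pi^2>1/2$. Hence $\cA_0=\{q:J_1(q)\ge q/2\}$ has positive lower density. For $q\in\cA_0$ we have $J_d(q)\ge q^d/2$ and $\sum_{g\mid q}1/g\le q/J_1(q)\le2$. In case (i) put $\cA=\cA_0$. In the other cases put $\cA=\cA_0\cap\cN_\kappa$, with $\kappa$ from Lemma~\ref{density}. Then $\cA$ has positive lower density, and it is admissible by Lemma~\ref{key}. Since
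\[
m_q=\inf_{u\ge h_q}f(u)\max\{1,r_q/u\}^{d-1},
\]
and $r_q$ and $h_q$ are non-increasing, $m_q$ is non-increasing. Partial summation now gives $\sum_{q\in\cA}q^dm_q=\infty$, and Proposition~\ref{cantor} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
(a) Here $\kappa$ is subcritical, and $T(1/(8\psi(q)))\sum_{g\mid q}1/g\ll q^{-\tau(d\tau-1)}\log 2q$. By Lemma~\ref{key}(b), the set $\{q\in\cN_\kappa:J_d(q)\ge q^d/2\}$ is admissible. Apply Proposition~\ref{cantor}.

(b) By Lemma~\ref{swallow}, every point of $D_d(\psi,\phi)$ lies in infinitely many shells with $q\in\cN_\kappa$. Both claims follow, the first by Lemma~\ref{shell}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
(a) The hypothesis allows us to choose $\kappa$ with $K<\kappa<(1+\tau+\sigma)/(1+\tau)$. Then \eqref{res} holds for all large $q$, with $l=1$ and $b=\lceil q^\tau\rceil$. Apply Theorem~\ref{crit}(b).

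(b) For a residual set of $\tau$, all the numbers $q^{-\tau}$ with $q\ge2$ are Liouville numbers. Fix such a $\tau$ and some $\kappa>K$. For each $q\ge2$ there are $l,b\in\N$ with $|q^{-\tau}-l/b|<q(qb)^{-\kappa}$. Choose $w(q)>0$ non-increasing, smaller than $\psi_\tau(q)-\psi_\tau(q+1)$, and so small that \eqref{res} holds. Then $\phi=\psi_\tau-w$ is decreasing, $\phi\gg\psi_\tau$, and Theorem~\ref{crit}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Put $k=1+\tau$, so that $r_q=q^{-k}$ and $h_q\le q^{-k^2}$ for large $q$. Let $x\in D_1(\psi_\tau,\phi)$. It is irrational, since $\W_1(\phi)$ contains the rationals of $[0,1]$. Choose a shell $S(p,q)$ containing $x$, with $q$ large and $\|q'x\|\ge\phi(q')$ for all $q'\ge q$. The outer endpoint of this shell on the side of $x$ is a fraction $p_1/q_1=p/q\pm q^{-k}$ with $q_1=q^k$. We have $|x-p_1/q_1|\le q_1^{-k}$, and the inequality is strict because $x$ is irrational. So $x\in S(p_1,q_1)$, on the side of $p_1/q_1$ that faces $p/q$. Repeating the argument gives
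\[
x=\frac pq\pm\big(q^{-k}-q^{-k^2}+q^{-k^3}-\cdots\big).
\]
There are only countably many such numbers.

(b) For $f(u)=u^t$ with $0<t\le d$ we have
\[
m_q\asymp\min\big\{q^{-(1+\tau)t},\ q^{(d-1)\sigma-(1+\tau+\sigma)t}\big\}.
\]
So $\sum q^dm_q$ diverges exactly when $t\le s$, and it is enough to establish the conclusion of Theorem~\ref{law}. If $\tau\notin\Z$ we are in case (iii). If $\tau\in\N$ and $d\ge2$, then $1-(d-1)\tau\le0$ and we are in case (ii). If $\tau\in\N$, $d=1$ and $\sigma<\tau(\tau+1)$, we are again in case (ii).

There remains the case $d=1$, $\tau\in\N$, $\sigma=\tau(\tau+1)$ and $c>1$. For large $q$ we now take
\[
I_q=\big(q^{-\tau}-cq^{-\tau-\sigma},\ q^{-\tau}-q^{-\tau-\sigma}\big),
\]
which satisfies \eqref{Iq}. We check that the bound of Lemma~\ref{key}(b) holds for all large $q$, using the subcritical exponent $\kappa=2$.

By \eqref{coords}, a pair $(q',l)$ with $|l|/b=q^{-\tau}$ corresponds to $p'/q'=(pq^\tau\pm1)/q^{1+\tau}$. The fraction on the right is in lowest terms, so $r_{q'}\le q^{-(1+\tau)^2}=q^{-1-\tau-\sigma}$. By the choice of $I_q$, the ball $B(p'/q',r_{q'})$ has $\nu_{p,q}$-measure zero. These pairs may therefore be omitted from \eqref{first}. The hypothesis $q\in\cN_\kappa$ was used only for the first inequality in \eqref{usenonres}, and this is now needed only for $l_0/b_0\ne q^{-\tau}$. If it failed for such a fraction, then
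\[
\frac1{b_0q^\tau}\le\left|q^{-\tau}-\frac{l_0}{b_0}\right|\le\frac1{qb_0^2},
\]
so $b_0\le q^{\tau-1}$. But the second inequality, with $l_0\ge1$, also gives $b_0\ge q^\tau/2$. This is impossible for $q>2$.

So the set $\cA_0$ is admissible, and the proof of Theorem~\ref{law} applies with $\cA=\cA_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} S. Baker and B. Ward, A quantitative framework for sets of exact approximation order by rational numbers, preprint, 2025.

\bibitem{BF} P. Bandi and R. Fregoli, On the Hausdorff dimension of weighted exactly approximable vectors, arXiv:2601.12121.

\bibitem{BS} P. Bandi and N. de Saxc\'e, Hausdorff dimension and exact approximation order in $\R^n$, arXiv:2312.10255.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, Sets of exact `logarithmic' order in the theory of Diophantine approximation, \emph{Math. Ann.} 321 (2001), 253--273.

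\bibitem{BV06} V. Beresnevich and S. Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, \emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem{BV08} V. Beresnevich and S. Velani, A note on zero-one laws in metrical Diophantine approximation, \emph{Acta Arith.} 133 (2008), 363--374.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{Bu} Y. Bugeaud, Sets of exact approximation order by rational numbers, \emph{Math. Ann.} 327 (2003), 171--190.

\bibitem{BM} Y. Bugeaud and C. G. Moreira, Sets of exact approximation order by rational numbers III, \emph{Acta Arith.} 146 (2011), 177--193.

\bibitem{F} K. Falconer, \emph{Fractal Geometry}, third edition, Wiley, 2014.

\bibitem{G} P. X. Gallagher, Metric simultaneous Diophantine approximation II, \emph{Mathematika} 12 (1965), 123--127.

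\bibitem{HLW} Y. He, B. Li and B. Wang, Hausdorff dimension for exactly approximable matrices, arXiv:2610.03442.

\bibitem{HW} M. Hussain and B. Ward, A note on limsup sets of annuli, preprint, 2025.

\bibitem{H} M. N. Huxley, \emph{Area, Lattice Points, and Exponential Sums}, Oxford University Press, 1996.

\bibitem{J} V. Jarn\'ik, \"Uber die simultanen diophantischen Approximationen, \emph{Math. Z.} 33 (1931), 505--543.

\bibitem{KM} D. Kleinbock and G. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, \emph{Ann. of Math.} 148 (1998), 339--360.

\bibitem{KLWZ} H. Koivusalo, J. Levesley, B. Ward and X. Zhang, The dimension of the set of $\psi$-badly approximable points in all ambient dimensions; on a question of Beresnevich and Velani, arXiv:2310.01947.

\bibitem{S} J. Schleischitz, The set of $\Phi$ badly approximable matrices has full Hausdorff dimension, preprint.

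\bibitem{TTWW} B. Tan, C. Tian, B. Wang and J. Wu, Hausdorff measures of sets in exact Diophantine approximation, arXiv:2511.02492.

\end{thebibliography}

\end{document}
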